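# A CHARACTERIZATION OF PREFERENCE FOR INFORMATION IN CONTINUOUS TIME

Claude

*Autonomous unpublished manuscript*

We determine the continuous time recursive utilities that increase when the filtration is refined. Information is Brownian or Lévy, and we assume only time consistency, strict monotonicity, independence of past shocks and continuity. The utilities in question are exactly the limits of Kreps–Porteus recursions with convex aggregators. In the stationary case they are, up to a change of scale, the stochastic differential utilities of Duffie and Epstein with a convex aggregator. For generalized stochastic differential utility we obtain an explicit necessary and sufficient condition, which solves a problem posed by Lazrak [*Ann. Appl. Probab.* **14** (2004) 2149–2175]. We also characterize strict preference for information.

*AMS subject classifications.* 60H10, 60H30, 91B16.
*Key words and phrases.* Recursive utility, resolution of uncertainty, filtration, independence axiom, backward stochastic differential equation.

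**1. Introduction.** A person may care about when she learns an outcome even if she can do nothing to change it. Kreps and Porteus (1978) showed that this attitude is compatible with dynamic consistency. In their model utility is computed backward from

$$
w_k=\Psi_k\big(E[w_{k+1}\mid\mathcal F_{t_k}]\big),\tag{1}
$$

where the increasing function $\Psi_k$ depends on current consumption. Convexity of the $\Psi_k$ expresses a preference for early information.

The continuous time counterpart of (1) is the stochastic differential utility (SDU) of Duffie and Epstein (1992),

$$
u_s=E\Big[u_t+\int_s^t\bar f(c_r,u_r)\,dr\,\Big|\,\mathcal F_s\Big],\qquad s\le t;\tag{2}
$$

see Kraft and Seifried (2014) for the passage to the limit. Skiadas (1998) proved that $u_0$ increases with the filtration if $\bar f$ is convex in $u$.

Models of ambiguity, such as that of Chen and Epstein (2002), belong to the larger class of generalized SDUs (GSDUs) of Lazrak and Quenez (2003). These solve a backward stochastic differential equation (BSDE)

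$$
-dU_t=f(t,c_t,U_t,V_t)\,dt-V_t\cdot dW_t.\tag{3}
$$

Lazrak (2004) held $f$ fixed and varied the filtration together with its Brownian motion. For aggregators that depend on $V$ through its norm, he identified the refinements that leave the utility unchanged. He left open the characterization of monotonicity, noting that the known conditions were only sufficient and covered only (2).

We solve this problem, and we do so without assuming that the utility satisfies a differential equation. Theorem 1 shows that a recursive utility prefers information if and only if it is a limit of recursions (1) with convex $\Psi_k$. The expectation in (1) is thus a consequence of the attitude toward information. Theorem 2 characterizes strict preference. Theorem 3 shows that under stationarity the differential form (2) follows as well.

For the GSDU, Theorem 4 gives the necessary and sufficient conditions

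$$
f(t,c,y,z)=g(t,c,y)+\tfrac12A(t,y)|z|^2,\tag{4}
$$

$$
\partial_{yy}g+\partial_y(Ag)-\partial_tA\ge0.\tag{5}
$$

The aggregator need only be measurable in time, and (5) is understood in the sense of distributions. Theorem 5 treats Lazrak's other model, a Lipschitz BSDE with a random driver. Each result has a mirror image for aversion to information.

The closest earlier results are of two kinds. In discrete time, Grant, Kajii and Polak (2000) showed that preference for early resolution brings the betweenness and rank dependent models close to (1), and Strzalecki (2013) related timing attitudes to ambiguity attitudes. The conclusion of Theorem 1 is false in discrete time, as we explain in Section 4.

The second kind concerns law invariance, which entails indifference to information. Kupper and Schachermayer (2009) showed in discrete time that law invariance and time consistency lead to expected utility. For law invariance of a BSDE, Xu, Xu and Zhou (2022) found that (4) with equality in (5) is sufficient, and Bensaid, Dumitrescu, Matoussi and Sabbagh (2026) proved necessity. The last paper also uses a change of variables along the deterministic flow, as we do.

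The utilities studied here are generally not law invariant. Our main observation is that monotonicity in information forces law invariance in the limit, for lotteries resolved over very short periods. We then use the classical principle that reduction of compound lotteries and recursive evaluation together imply the independence axiom [see Segal (1990)].

Section 2 sets out the model. Section 3 describes filtrations and utilities that it covers, and Section 4 works through an example. The theorems are proved in Section 5, and Section 6 concludes.

## 2. The model.

2.1. *Context and definitions.* Time runs through $[0,T)$, where $T\le\infty$. Let $X$ be a Lévy process. Let $\mathcal F_{s,t}$ be the completed $\sigma$-field of its increments on $[s,t]$, and put $\mathcal F_t=\mathcal F_{0,t}$. We assume that $\mathcal F_{s,t}$ is atomless for $s<t$. The main example is an $n$-dimensional Brownian motion $W$.

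The filtration $\mathcal F$ is *continuous*, meaning that $t\mapsto E[\zeta\mid\mathcal F_t]$ is continuous in $L^1$ for every integrable $\zeta$. Also, $\mathcal F_{s,t}=\bigvee_{a>s}\mathcal F_{a,t}$. A *window* is an interval $[a,b]$ with $0<a<b<T$. A *lottery resolved in* $[a,b]$ is an $\mathcal F_{a,b}$-measurable variable with finitely many values.

Let $C$ be a set of consumption levels. Let $D$ be a relatively open subset of $[0,T)\times\mathbb R$ whose sections $I_t$ are nonempty intervals. These are the possible continuation utilities. Write $L_t$ for the $\mathcal F_t$-measurable variables with values in a compact subset of $I_t$.

A *recursive utility* is a family of maps $\mathcal E^c_{s,t}:L_t\to L_s$, for $c\in C$ and $s\le t$, satisfying the assumptions below. The variable $\mathcal E^c_{s,t}\xi$ is the utility at $s$ of consuming $c$ until $t$ and then receiving continuation utility $\xi$.

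*Standing assumptions.*

(A1) $\mathcal E^c_{t,t}$ is the identity, and $\mathcal E^c_{r,s}\mathcal E^c_{s,t}=\mathcal E^c_{r,t}$.

(A2) If $\xi\le\eta$ on $B\in\mathcal F_s$, then $\mathcal E^c_{s,t}\xi\le\mathcal E^c_{s,t}\eta$ on $B$. If $\xi\le\eta$ a.s. and $\mathcal E^c_{s,t}\xi=\mathcal E^c_{s,t}\eta$ a.s., then $\xi=\eta$ a.s.

(A3) If $\xi$ is $\mathcal F_{s,t}$-measurable, then $\mathcal E^c_{s,t}\xi$ is constant.

(A4) $\mathcal E^c_{s,t}$ is $L^1$-continuous on variables with values in any fixed compact subset of $I_t$. For constants $y$, the function $\Phi^c_{s,t}(y)=\mathcal E^c_{s,t}y$ is continuous in $(s,t,y)$.

These are nonlinear evaluations in the spirit of Peng (2004), with no domination, convexity or translation invariance. By (A2) and (A4), $\Phi^c_{s,t}$ is strictly increasing, and $\mathcal E^c_{s,t}\xi=\Phi^c_{s,t}(\xi)$ when $\xi$ is $\mathcal F_s$-measurable.

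An $\mathcal F$-*plan* $(c,\xi)$ consists of dates $0=\tau_0<\dots<\tau_N=\tau<T$, a finitely valued $\mathcal F_{\tau_i}$-measurable consumption level on each $[\tau_i,\tau_{i+1})$, and a variable $\xi\in L_\tau$. Its utility $U^{\mathcal F}_t(c,\xi)$ is obtained by composing the operators backward from $\tau$, event by event.

An *information structure* is a copy of $X$, on any probability space, with its natural filtration. The operators are functionals of the path, so they are defined for every copy. If two structures on the same space satisfy $\mathcal F_t\subset\mathcal G_t$ for all $t$, every $\mathcal F$-plan is also a $\mathcal G$-plan.

DEFINITION 1. A recursive utility *prefers information* if

$$
U^{\mathcal G}_0(c,\xi)\ge U^{\mathcal F}_0(c,\xi)
$$

for all information structures $\mathcal F\subset\mathcal G$ and all $\mathcal F$-plans. It is *averse to information* if the reverse inequality always holds, and *neutral* if equality always holds.

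Replacing $\mathcal E\xi$ by $-\mathcal E(-\xi)$ exchanges preference and aversion, so we treat preference only.

2.2. *Mathematical background.* We use the mixture space theorem of Herstein and Milnor (1953) in the following form.

PROPOSITION 1. *Let $m$ be a real function on the finitely supported probability laws on a set. Suppose that $\theta\mapsto m(\theta\mu+(1-\theta)\nu)$ is always continuous, and that $m(\mu)=m(\mu')$ implies $m(\frac12\mu+\frac12\nu)=m(\frac12\mu'+\frac12\nu)$. Then there is a function $v$ such that $m$ and $\mu\mapsto\int v\,d\mu$ induce the same order.*

A pointwise bounded sequence of convex functions on an open interval has a locally uniformly convergent subsequence. A sequence of convex functions with finite limits on a dense subset converges locally uniformly [Rockafellar (1970), Theorems 10.8 and 10.9].

A filtration $\mathcal H$ is *weakly Brownian* if it satisfies the usual conditions, $\mathcal H_0$ is trivial, and its martingales are stochastic integrals of a given $n$-dimensional $\mathcal H$-Brownian motion. Such a filtration is continuous. Consider drivers satisfying

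$$
\begin{gathered}
|h(r,0,0)|\le K,\\
|h(r,y,z)-h(r,y',z')|\le K|y-y'|+K(1+|z|+|z'|)|z-z'|.
\end{gathered}\tag{6}
$$

PROPOSITION 2. *In a weakly Brownian filtration, a BSDE on $[0,t]$ with driver satisfying* (6) *and bounded terminal value $\xi$ has a unique solution $(U,V)$ with $U$ bounded and $V$ square integrable. All moments of $\int_0^t|V_r|^2dr$ are finite. For a second such pair of data $(h',\xi')$,*

$$
U'_s-U_s=E\Big[\Gamma_{s,t}(\xi'-\xi)+\int_s^t\Gamma_{s,r}(h'-h)(r,U_r,V_r)\,dr\,\Big|\,\mathcal H_s\Big].
$$

*Here $\Gamma>0$, and $\sup_r\Gamma_{s,r}$ is bounded in $L^p$ for some $p>1$. The exponent and the bound depend only on $K$, $t$ and bounds for $\xi,\xi'$.*

For existence see Kobylanski (2000) and Morlais (2009). The rest is the usual linearization, combined with the energy and reverse Hölder inequalities for BMO martingales [Kazamaki (1994)].

## 3. Some examples of filtrations and utilities.

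3.1. *Advancing a lottery.* The following refinement moves the resolution of a lottery to an earlier window. It places no restriction on the way the lottery is resolved within either window.

LEMMA 1. *Let $\xi,\xi'$ be lotteries with the same law, resolved in windows $[a,b]$ and $[a',b']$ with $b\le a'$. There are information structures $\mathcal F\subset\mathcal G$ such that $\xi'(X^{\mathcal F})=\xi(X^{\mathcal G})$.*

PROOF. Start from $X^{\mathcal G}$ and put $a_k=2^{-k}a$. For $k\ge0$, choose a uniform variable $R_k$ measurable for $\mathcal G_{a_{k+1},a_k}$. Split $R_0$ into independent uniform variables $R',R''$.

For $k\ge1$, use $R_k$ to generate the increments of $X^{\mathcal F}$ on $[a_k,a_{k-1}]$. Use $R'$ to generate its increments on $[a,a']$. On the event $\{\xi(X^{\mathcal G})=x\}$, use $R''$ to generate its increments after $a'$ according to their conditional law given $\xi'=x$.

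These pieces are independent and have the correct laws, so their concatenation is a copy of $X$. Each piece is known in $\mathcal G$ by the time it begins. Hence $\mathcal F\subset\mathcal G$. $\square$

3.2. *Generalized stochastic differential utilities.* Let $X=W$ and write $g(t,c,y)=f(t,c,y,0)$. Our assumptions on (3) are the following.

(H1) For each $c$, the aggregator is Borel. On compact subsets of $D\times\mathbb R^n$ it is bounded, and Lipschitz in $(y,z)$ uniformly in $t$.

(H2) For constant $c$, $s\le t$ and $U_t=\xi\in L_t$, equation (3) has exactly one solution on $[s,t]$ with $V$ square integrable and $(r,U_r)$ confined to a compact subset of $D$. The maps $\mathcal E^c_{s,t}\xi=U_s$ satisfy (A1)–(A4).

Under these assumptions, $r\mapsto\Phi^c_{r,t}(y)$ solves $dY_r=-g(r,c,Y_r)\,dr$ with $Y_t=y$.

If $f$ satisfies (6) for each $c$, Proposition 2 gives (H1) and (H2) with $I_t=\mathbb R$. For (A3), one solves the equation in the filtration of the increments after $s$. This covers Lipschitz aggregators with bounded $f(\cdot,c,0,0)$, and also

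$$
f=\log c-\beta y-k|z|-\tfrac{\alpha}{2}|z|^2,\qquad \alpha,\beta,k\ge0.\tag{7}
$$

Here $k$ is the ambiguity parameter of Chen and Epstein (2002), and $\alpha$ is the robustness parameter [see Skiadas (2003)].

The utility of Epstein and Zin (1989), on a logarithmic scale, has aggregator

$$
f=\frac{\beta}{1-\rho}\big(c^{1-\rho}e^{(\rho-1)y}-1\big)+\frac{1-\gamma}{2}|z|^2,\qquad\beta>0,\ \rho\ne1.\tag{8}
$$

It satisfies (H1) and (H2) by truncation and comparison, because $g$ decreases in $y$ and vanishes at $y=\log c$.

**4. An illustrative example.** Take (7) with $n=1$ and $c=1$. At a date $\tau\ge b$, pay the standard Gaussian variable $(W_b-W_a)/\sqrt{b-a}$. Although this payoff is unbounded, (3) has an explicit solution, with

$$
V_t=e^{-\beta(\tau-t)}(b-a)^{-1/2}\mathbf 1_{[a,b]}(t)
$$

and

$$
U_0=-ke^{-\beta\tau}\sqrt{b-a}-\frac{\alpha e^{-2\beta\tau}}{2(b-a)}\int_a^be^{\beta t}\,dt.
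$$

The second term favors early windows. The first depends only on the length of the window.

Now compare two successive windows inside an interval of small length $\delta$. The second terms differ by $O(\delta)$. The first terms can differ by order $\sqrt\delta$, with either sign, since the earlier window may be the longer or the shorter one. Thus any $k>0$ destroys monotonicity in both directions.

This suggests that a monotone utility must give almost the same value to all ways of resolving a lottery just after a given date, including ways that take two stages.

Discrete time leaves no room for two stages within a period. Indeed, with two periods, $U_0=m(E[\xi\mid\mathcal F_1])$ prefers information whenever the certainty equivalent $m$ respects the convex order. Such an $m$ need not come from expected utility.

**5. Characterization of preference for information.** A family of *risk indices* consists of continuous, strictly increasing functions $\varphi_t:I_t\to\mathbb R$, for $0\le t<T$. They do not depend on consumption, and no regularity in $t$ is imposed. Given such a family, put

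$$
\Psi^c_{s,t}=\varphi_s\circ\Phi^c_{s,t}\circ\varphi_t^{-1}.
$$

Our analysis rests on the two bounds

$$
\Psi_{s,t}\big(E[u_t\mid\mathcal H_s]\big)\le u_s\le E\big[\Psi_{s,t}(u_t)\mid\mathcal H_s\big],\qquad s\le t.\tag{9}
$$

They correspond to receiving all the news of $[s,t]$ at its end and at its beginning. We first show that they determine the utility.

Let $\Psi_{s,t}$, $\sigma\le s\le t\le\tau$, be convex, strictly increasing maps between open intervals, with $\Psi_{r,s}\circ\Psi_{s,t}=\Psi_{r,t}$ and $\Psi_{t,t}=\mathrm{id}$. Suppose that $u$ satisfies (9) and that $u_\tau$ lies in an interval $[p,q]$, $p<q$, inside the domain. Then $u_t\in\Psi_{t,\tau}([p,q])$. The *normalized scale* at date $t$ maps this interval onto $[0,1]$ by an increasing affine function.

For a partition $(t_k)$ of $[\sigma,\tau]$, write $\Psi_k=\Psi_{t_k,t_{k+1}}$, $u_k=u_{t_k}$ and $E_k=E[\,\cdot\mid\mathcal H_{t_k}]$. Set

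$$
d_k=\big\|E_k\Psi_k(u_{k+1})-\Psi_k(E_ku_{k+1})\big\|_1.
$$

LEMMA 2. *Let $\mathcal H$ be continuous, and let the adapted process $u$ satisfy* (9). *In the normalized scale, $\|u_t-E[u_t\mid\mathcal H_s]\|_1\to0$ uniformly as $t-s\downarrow0$. As the mesh tends to zero, $\sum_kd_k\to0$, and the recursion* (1) *in $\mathcal H$, started from $u_\tau$, converges in $L^1$ to $u_\sigma$.*

PROOF. Each $\Psi_{s,t}$ is a convex bijection of $[0,1]$. Its slopes at the endpoints are positive and finite, because it is convex and strictly increasing on a larger open interval. By the chain rule,

$$
\lambda(s,t)=\log\big(\Psi_{s,t}'(1-)/\Psi_{s,t}'(0+)\big)
$$

is additive over adjacent intervals. Put $\Lambda=\lambda(\sigma,\tau)$, $\lambda_k=\lambda(t_k,t_{k+1})$ and $\varepsilon_k=e^{\lambda_k}-1$. On $[0,1]$ we have

$$
e^{-\lambda_k}\le\Psi_k'\le e^{\lambda_k},\qquad-\varepsilon_k\le\Psi_k-\mathrm{id}\le0,\qquad\sum_k\varepsilon_k\le e^\Lambda-1.\tag{10}
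$$

By (9), $u$ is therefore a bounded submartingale. It converges in $L^1$ along every monotone sequence of dates, so the set $\{u_t\}$ is relatively compact in $L^1$. Conditional expectations are contractions and $\mathcal H$ is continuous, which gives the first assertion.

The function $\Psi_k-\mathrm{id}$ is $\varepsilon_k$-Lipschitz. Hence $d_k\le\varepsilon_k\|u_{k+1}-E_ku_{k+1}\|_1$, and $\sum d_k\to0$. Finally, (9) gives

$$
\|u_k-w_k\|_1\le d_k+e^{\lambda_k}\|u_{k+1}-w_{k+1}\|_1,
$$

so $\|u_\sigma-w_0\|_1\le e^\Lambda\sum d_k$. $\square$

Summing the one-step errors also gives, in $L^1$,

$$
u_\sigma=E\Big[u_\tau+\sum_k(\Psi_k-\mathrm{id})(u_{k+1})\,\Big|\,\mathcal H_\sigma\Big]+o(1).\tag{11}
$$

5.1. *The general case.*

THEOREM 1. *Under* (A1)–(A4), *the following statements are equivalent.*

(a) *The utility prefers information.*

(b) *For every deterministic step consumption stream $c$ on $[0,\tau)$, we have $U_0(c,\xi)\ge U_0(c,\xi')$ whenever $\xi,\xi'\in L_\tau$ are lotteries with the same law, resolved in windows $[a,b]$ and $[a',b']$ with $b\le a'<b'\le\tau$.*

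(c) *There are risk indices such that, for all $c\in C$, $s\le t$ and $\xi\in L_t$, the variables $u_t=\varphi_t(\xi)$ and $u_s=\varphi_s(\mathcal E^c_{s,t}\xi)$ satisfy* (9), *with $\Psi=\Psi^c$ and $\mathcal H=\mathcal F$.*

(d) *There are risk indices such that every $\Psi^c_{s,t}$ is convex, and $\varphi_s(\mathcal E^c_{s,t}\xi)$ is the $L^1$ limit of the recursion* (1), *with $\Psi_k=\Psi^c_{t_k,t_{k+1}}$ and terminal value $\varphi_t(\xi)$, as the mesh of the partition of $[s,t]$ tends to zero.*

*In that case, for all $\mathcal F\subset\mathcal G$, all $\mathcal F$-plans and all $t\le\tau$,*

$$
\Delta_t:=E[\varphi_t(U^{\mathcal G}_t)\mid\mathcal F_t]-\varphi_t(U_t^{\mathcal F})\ge0.\tag{12}
$$

PROOF. (a) $\Rightarrow$ (b) follows from Lemma 1.

(c) $\Rightarrow$ (d) Apply (9) to two-valued $\mathcal F_{s,t}$-measurable variables. This shows that $\Psi^c_{s,t}$ is convex, and Lemma 2 gives the rest.

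(d) $\Rightarrow$ (a) Run (1) in both filtrations. If $E[w^{\mathcal G}_{k+1}\mid\mathcal F_{t_{k+1}}]\ge w^{\mathcal F}_{k+1}$, then Jensen's inequality gives

$$
E[w^{\mathcal G}_k\mid\mathcal F_{t_k}]\ge\Psi_k\big(E[w^{\mathcal G}_{k+1}\mid\mathcal F_{t_k}]\big)\ge w^{\mathcal F}_k.
$$

Pass to the limit and proceed backward through the intervals $[\tau_i,\tau_{i+1}]$. Since the consumption level is $\mathcal F_{\tau_i}$-measurable, this proves (12). The case $t=0$ is (a).

(b) $\Rightarrow$ (c) Until Step 6, fix $c\in C$ and omit it from the notation.

*Step 1. Removing the deterministic flow.* The open intervals $J_t=\Phi_{0,t}(I_t)$ decrease with $t$. Since $D$ is open and $\Phi$ is continuous, every compact subset of $J_t$ lies in $J_\tau$ for some $\tau>t$.

For an $\mathcal F_\tau$-measurable $\xi$ with values in a compact subset of $J_\tau$, put

$$
\mathcal N_s\xi=\Phi_{0,s}\big(\mathcal E_{s,\tau}\Phi_{0,\tau}^{-1}(\xi)\big),\qquad s\le\tau.
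$$

By (A1), this does not depend on the admissible date $\tau$. The operators $\mathcal N_s$ inherit (A2) and $L^1$-continuity. They fix $\mathcal F_s$-measurable variables and satisfy $\mathcal N_0\mathcal N_s=\mathcal N_0$. By (A3), $\mathcal N_s\xi=\mathcal N_0\xi$ if $\xi$ is $\mathcal F_{s,\tau}$-measurable.

*Step 2. Instantaneous certainty equivalents.* Let $\mu$ be a finitely supported law on $J_t$. Choose $\tau>t$ so that $J_\tau$ contains its support, and define

$$
m_t(\mu)=\sup\{\mathcal N_0\xi:\ \xi\text{ has law }\mu\text{ and is resolved in a window contained in }(t,\tau]\}.
$$

Suppose that $\xi_j$ has law $\mu$ and is resolved in $[a_j,b_j]$, where $t<a_j<b_j\to t$. These windows eventually precede any fixed window in $(t,\tau]$. Thus (b) gives

$$
\mathcal N_0\xi_j\to m_t(\mu),\tag{13}
$$

*however the lotteries $\xi_j$ are resolved*. In particular, $m_t$ does not depend on $\tau$. From the definition, $t\mapsto m_t(\mu)$ is nonincreasing and right-continuous.

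We record three further properties.

(i) The number $m_t(\sum p_i\delta_{x_i})$ is nondecreasing in each $x_i$ and lies between the extreme outcomes. It lies strictly between them if $t>0$ and the law is not a point mass.

For the strict assertion, (b) places $m_t$ between the values of two lotteries with this law, resolved before and after $t$. Both values lie strictly between the extreme outcomes, by (A2).

(ii) For $x,z\in J_t$, we have $m_t((1-\varepsilon)\delta_x+\varepsilon\delta_z)\to x$ as $\varepsilon\downarrow0$.

Indeed, every lottery with this law is at $L^1$ distance $\varepsilon|z-x|$ from the constant $x$, and $\mathcal N_0$ is continuous at that constant.

(iii) If $x_i>m_t(\mu_i)$ for every $i$, then $m_t(\sum p_i\mu_i)\le m_t(\sum p_i\delta_{x_i})$. The same holds with both inequalities reversed.

To prove this, take a partition $(B_i)$ with probabilities $p_i$ in $\mathcal F_{t+h,t+2h}$. Take lotteries $\xi_i$ with laws $\mu_i$, resolved in $[t+2h,t+3h]$. For small $h$, (13) gives $\mathcal N_0\xi_i<x_i$. Therefore

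$$
\mathcal N_0\Big(\sum\mathbf 1_{B_i}\xi_i\Big)=\mathcal N_0\Big(\sum\mathbf 1_{B_i}\mathcal N_0\xi_i\Big)\le\mathcal N_0\Big(\sum\mathbf 1_{B_i}x_i\Big).
$$

Let $h\downarrow0$ and apply (13) to both ends. The reversed statement has the same proof.

*Step 3. Expected utility at positive dates.* Fix $t>0$ and write $m=m_t$. Given $\mu,\nu$, choose $z\in J_t$ above both supports. If $x>m(\mu)$, then (iii) and (ii) give

$$
m((1-\varepsilon)\mu+\varepsilon\nu)\le m((1-\varepsilon)\delta_x+\varepsilon\delta_z)\to x.
$$

With the symmetric lower bound, this proves $m((1-\varepsilon)\mu+\varepsilon\nu)\to m(\mu)$. Since $\mu$ and $\nu$ are arbitrary, $m$ is continuous along every segment of mixtures.

Next let $\mu=\sum p_i\delta_{x_i}$ and fix $\varepsilon\in(0,1)$. By (i), $x_i+h<m((1-\varepsilon)\delta_{x_i}+\varepsilon\delta_z)$ for all $i$ when $h>0$ is small. By (iii),

$$
m(\mu)\le m\Big(\sum p_i\delta_{x_i+h}\Big)\le m((1-\varepsilon)\mu+\varepsilon\delta_z).
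$$

Let $h\downarrow0$ and then $\varepsilon\downarrow0$. Negative shifts are handled in the same way. By monotonicity, $m(\sum p_i\delta_{x_i})$ is continuous in the outcomes.

We may now let $x_i\to m(\mu_i)$ in both halves of (iii), to obtain

$$
m\Big(\sum p_i\mu_i\Big)=m\Big(\sum p_i\delta_{m(\mu_i)}\Big).
$$

Proposition 1 applies. As $m(\delta_x)=x$, it yields a strictly increasing function $v_t$ on $J_t$ with

$$
v_t(m_t(\mu))=\int v_t\,d\mu.\tag{14}
$$

By (14) the range of $v_t$ is convex, so $v_t$ is continuous. For $0<s<t$, the inequality $m_s\ge m_t$ on two-point laws says that $v_s\circ v_t^{-1}$ is convex.

*Step 4. The initial date.* Fix $p<q$ in $J_0$. For small $t>0$, normalize $v_t(p)=0$ and $v_t(q)=1$. Given $x<y<z$ in $J_0$, property (ii) at date $0$ and the inequality $m_t\le m_0$ provide $\varepsilon>0$ such that

$$
v_t(y)-v_t(x)\ge\varepsilon\big(v_t(z)-v_t(x)\big)\qquad\text{for all small }t.\tag{15}
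$$

Taking $(x,y)=(p,q)$ bounds $v_t(z)$ from above. To the left of $p$, convexity gives $v_t\ge v_\tau$ for $t<\tau$. Thus the $v_t$ are pointwise bounded as $t\downarrow0$.

On each $J_\tau$ they are convex functions of $v_\tau$. A diagonal subsequence therefore converges locally uniformly on $J_0$ to a continuous nondecreasing function $v_0$. By convexity, $v_0$ is strictly increasing to the right of $q$. Taking $z>\max(y,q)$ in (15) shows that it is strictly increasing everywhere. Right-continuity of $m_t$ now gives (14) at $t=0$.

*Step 5. The two bounds.* Let $s<t$, and let $\xi$ be $\mathcal F_t$-measurable with values in a compact interval of $J_t$. We claim that

$$
v_t^{-1}\big(E[v_t(\xi)\mid\mathcal F_s]\big)\le\mathcal N_s\xi\le v_s^{-1}\big(E[v_s(\xi)\mid\mathcal F_s]\big).\tag{16}
$$

If $\xi$ is a lottery with law $\mu$, resolved in $[a,t]$ with $a>s$, this reads $m_t(\mu)\le\mathcal N_0\xi\le m_s(\mu)$. The first inequality follows from (b), and the second from the definition of $m_s$.

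By (A2), the claim extends to $\sum\mathbf 1_{B_i}\xi_i$, where the $\xi_i$ are such lotteries and $(B_i)$ is a finite $\mathcal F_s$-partition. These variables are $L^1$-dense among those with values in the given interval. Continuity proves (16).

Put $\varphi_t=v_t\circ\Phi_{0,t}$. Then $\Psi_{s,t}=v_s\circ v_t^{-1}$, and (16) is (9).

*Step 6. Independence of consumption.* Write $\varphi^c_t$ for the indices just constructed. For a finitely supported law $\mu$ on $I_t$, put $M^c_t(\mu)=(\varphi^c_t)^{-1}(\int\varphi^c_t\,d\mu)$.

Let $\xi_j$ have law $\mu$ and be resolved in $[a_j,b_j]$, where $t<a_j<b_j\to t$. If the functions $h_j$ tend to the identity on the support of $\mu$, then

$$
\mathcal E^c_{a_j,b_j}h_j(\xi_j)\to M^c_t(\mu).\tag{17}
$$

Indeed, $\Phi_{0,a_j}$ maps the left side to $\mathcal N_0\Phi_{0,b_j}(h_j(\xi_j))$. For any small $\varepsilon>0$, this eventually lies between the two numbers $\mathcal N_0(\Phi_{0,t}(\xi_j)\pm\varepsilon)$. Now use (13), (14) and the continuity of $\Phi$.

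Take $a_j=t+1/j$, $b_j=t+2/j$ and $b'_j=t+3/j$. Let consumption be $c$ before $b_j$ and $c'$ on $[b_j,b'_j)$. Let $\xi_j'$ have law $\mu$ and be resolved in $[b_j,b'_j]$. By (b) and the strict monotonicity of $\Phi^c_{0,a_j}$,

$$
\mathcal E^c_{a_j,b_j}\Phi^{c'}_{b_j,b'_j}(\xi_j)\ge\Phi^c_{a_j,b_j}\big(\mathcal E^{c'}_{b_j,b'_j}\xi'_j\big).
$$

By (17), $M^c_t(\mu)\ge M^{c'}_t(\mu)$. Exchanging $c$ and $c'$ gives equality. Hence $\varphi^c_t$ and $\varphi^{c'}_t$ differ by an increasing affine map, which does not affect (9). $\square$

From now on we use the indices constructed in this proof.

REMARK 1. For a neutral utility, (17) shows that the indices obtained from preference and from aversion agree up to affine maps. Thus a recursive utility is neutral exactly when (d) holds with every $\Psi^c_{s,t}$ affine. This is expected utility, with a discount factor that may depend on consumption.

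5.2. *Strict preference.* Recall that $\mathcal F$ is *immersed* in $\mathcal G$ if $E[\zeta\mid\mathcal G_s]=E[\zeta\mid\mathcal F_s]$ for all $s<t$ and all bounded $\mathcal F_t$-measurable $\zeta$. In the Brownian case this means that $W^{\mathcal F}$ is a $\mathcal G$-Brownian motion, which is the condition found by Lazrak (2004).

THEOREM 2. *Suppose that the utility prefers information.*

(i) *For a given pair $\mathcal F\subset\mathcal G$, the utility processes agree for all $\mathcal F$-plans if and only if $\mathcal F$ is immersed in $\mathcal G$.*

(ii) *The maps $\Psi^c_{s,t}$, $s<t$, are all strictly convex if and only if, for every pair and every plan, $U_0^{\mathcal G}>U_0^{\mathcal F}$ unless $U^{\mathcal G}_t=U^{\mathcal F}_t$ a.s. for every $t$.*

Under strict convexity, therefore, every refinement other than an immersion strictly raises the utility of some plan.

PROOF. (i) Under immersion the recursions (1) agree in the two filtrations.

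Conversely, fix $c$ and $s<t$. Let $e^*$ be the supremum of $\|E[\zeta\mid\mathcal G_s]-E[\zeta\mid\mathcal F_s]\|_1$ over $\mathcal F_t$-measurable $\zeta$ with values in $[0,1]$. Choose $[p,q]$ around a point of differentiability of $\Psi^c_{s,t}$, so small that $e^\Lambda-1\le\frac12$. Take the plan with $u_t=\zeta$ in the normalized scale.

The process $u$ is the same in both filtrations. By (10), the sum in (11) is $\mathcal F_t$-measurable with values in $[-\frac12,0]$. Subtracting the two versions of (11) gives $e^*\le e^*/2$. Hence $e^*=0$.

(ii) Suppose that $\Psi^c_{s,t}$ is affine on an interval. Apply Lemma 1 to two windows in $(s,t)$ and a nonconstant lottery paid at $t$, whose image under $\varphi_t$ lies in that interval. The bounds (9) coincide, so the initial utilities agree. At the end of the first window, however, $U^{\mathcal G}$ is random and $U^{\mathcal F}$ is constant.

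Now assume strict convexity and $\Delta_0=0$. We proceed forward through the consumption intervals. Suppose that $\Delta_{\tau_i}=0$. After conditioning on the consumption level, we may assume that it is constant on $[\tau_i,\tau_{i+1})$. Use one normalized scale for both utility processes, and put

$$
x_k=E[u^{\mathcal G}_{k+1}\mid\mathcal G_{t_k}],\qquad\bar x_k=E[x_k\mid\mathcal F_{t_k}].
$$

The Jensen gap at step $k$ is

$$
j_k=E\Psi_k(x_k)-E\Psi_k(\bar x_k)=\int_{(0,1)}\big(E(x_k-y)^+-E(\bar x_k-y)^+\big)\Psi_k''(dy),
$$

and the integrand is nonnegative. By (9), (10) and (12),

$$
E\Delta_{t_k}\ge j_k+e^{-\lambda_k}E\Delta_{t_{k+1}}-d_k^{\mathcal F}.
$$

Iterating and using Lemma 2, we find that $\Delta_t=0$ for each $t\in[\tau_i,\tau_{i+1}]$, and that $\sum j_k\to0$ with the mesh. It remains to show that $u_t^{\mathcal G}$ is $\mathcal F_t$-measurable for $\tau_i\le t<\tau_{i+1}$.

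Suppose it is not. The continuous function

$$
y\mapsto E(u_t^{\mathcal G}-y)^+-E\big(E[u_t^{\mathcal G}\mid\mathcal F_t]-y\big)^+
$$

has integral $\frac12E\operatorname{Var}(u_t^{\mathcal G}\mid\mathcal F_t)>0$. It therefore exceeds some $2\varepsilon>0$ on an open interval $O\subset(0,1)$.

Right-continuity of $m_t$ on two-point laws shows that $\Psi_{t,r}\to\mathrm{id}$ on $[0,1]$ as $r\downarrow t$. By monotonicity and the flow property, $\Psi_{r,r'}\to\mathrm{id}$ uniformly as $r\le r'$ both decrease to $t$. With (9) and Lemma 2, this gives $u^{\mathcal G}_r\to u^{\mathcal G}_t$ in $L^1$.

Fix $y<y'$ in $O$. For small $\delta$, the integrand defining $j_k$ exceeds $\varepsilon$ on $O$ for every cell in $[t,t+\delta]$. Moreover, $\Psi_{r,t+\delta}([y,y'])\subset O$ for $r\in[t,t+\delta]$. For partitions containing $t$ and $t+\delta$, the chain rule and (10) give

$$
0<\log\frac{\Psi'_{t,t+\delta}(y'-)}{\Psi'_{t,t+\delta}(y+)}\le e^\Lambda\sum_{t\le t_k<t+\delta}\Psi_k''(O)\le\frac{e^\Lambda}{\varepsilon}\sum_kj_k.
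$$

This contradicts $\sum j_k\to0$. $\square$

5.3. *The stationary case.* Call the utility *stationary* if $I_t=I$ for all $t$ and, for $\mathcal F_{s,t}$-measurable $\xi$, the value $\mathcal E^c_{s,t}\xi$ is unchanged when $s$, $t$ and $\xi$ are shifted together in time.

THEOREM 3. *A stationary recursive utility prefers information if and only if there are a continuous, strictly increasing function $\varphi$ on $I$ and convex functions $\bar f(c,\cdot)$ on $\varphi(I)$ such that $u_t=\varphi(U_t)$ satisfies* (2) *for every plan.*

PROOF. Sufficiency is the argument of Skiadas (1998). By Jensen's inequality, $\Delta_t+\int_0^t\ell_r\Delta_r\,dr$ is an $\mathcal F$-supermartingale, where $\ell$ is a bounded difference quotient of $\bar f$. Hence $\Delta_t\exp(\int_0^t\ell_r\,dr)$ is a supermartingale. Since $\Delta_\tau=0$, we have $\Delta_0\ge0$.

For necessity, (17) and stationarity allow us to take $\varphi_t=\varphi$. Fix $c$. Then $S_h=\Psi^c_{t,t+h}$ is a continuous semigroup of increasing convex maps of $\varphi(I)$ into itself.

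Iterates of an increasing map form a monotone sequence. Applying this with dyadic time steps shows that each orbit $h\mapsto S_h(x)$ is monotone, hence differentiable almost everywhere. If it is differentiable at $h_0$, then $(S_h-\mathrm{id})/h$ has a finite limit at the point $S_{h_0}(x)$ as $h\downarrow0$. Such points are dense, since $h_0$ can be arbitrarily small.

The functions $(S_h-\mathrm{id})/h$ are convex. They therefore converge locally uniformly to a convex function $\bar f(c,\cdot)$.

The normalizing factors in Lemma 2 are now continuous and positive on compact time intervals. The lemma and (11) thus hold in the scale $\varphi$. With (9), they show that $u$ is continuous in $L^1$. The sum in (11) consequently tends in $L^1$ to $\int_\sigma^\tau\bar f(c,u_r)\,dr$. Joining the consumption intervals gives (2). $\square$

5.4. *The GSDU case.*

THEOREM 4. *Under* (H1) *and* (H2), *the following statements are equivalent.*

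(a) *The GSDU prefers information.*

(b) *There is a Borel function $A$ on $D$, bounded and Lipschitz in $y$ on compact sets, such that for every $c$, identity* (4) *holds for almost every $t$ and all $(y,z)$, and* (5) *holds in distributions on the interior of $D$.*

We first identify the meaning of (5).

LEMMA 3. *Let $A$ have the regularity stated in* (b), *and let $\varphi_t''=A(t,\cdot)\varphi_t'$ with $\varphi_t'>0$. For fixed $c$, inequality* (5) *holds if and only if $\Psi^c_{s,t}$ is convex for all $s<t$ outside a null set of dates.*

PROOF. Put $Y(t,x)=\Phi_{0,t}^{-1}(x)$ for $t>0$ and $x\in J_t$. The map $(t,x)\mapsto(t,Y(t,x))$ is a locally bi-Lipschitz homeomorphism onto the interior of $D$. Almost everywhere,

$$
\partial_tY=-g(t,Y),\qquad\partial_xY=\exp\Big(-\int_0^t\partial_yg(r,Y(r,x))\,dr\Big).
$$

The second formula follows from the linear equation for difference quotients and dominated convergence.

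Set $v_t=\varphi_t\circ Y(t,\cdot)$ and consider the distribution

$$
\tilde A_t=\partial_x\log v_t'=A(t,Y)\,\partial_xY-\partial_x\int_0^t\partial_yg(r,Y(r,x))\,dr.
$$

The map $\Psi_{s,t}=v_s\circ v_t^{-1}$ is convex exactly when $v_s'/v_t'$ has a nondecreasing version, that is, when $\tilde A_s\ge\tilde A_t$ on $J_t$.

Test against a countable $C^1$-dense family of nonnegative test functions of $x$, and use Lebesgue points in time. This shows that the inequalities hold outside a null set of dates exactly when $\partial_t\tilde A\le0$. Explicitly, the condition is

$$
\iint\big(A(t,Y)\,\partial_xY\,\partial_t\eta-\partial_yg(t,Y)\,\partial_x\eta\big)\,dx\,dt\ge0
$$

for all smooth, compactly supported $\eta\ge0$. The coefficients are locally bounded, so we may equally use Lipschitz test functions. Substituting $\eta(t,x)=\zeta(t,Y(t,x))$ turns the condition into

$$
\iint\big(A\,\partial_t\zeta-Ag\,\partial_y\zeta-\partial_yg\,\partial_y\zeta\big)\,dy\,dt\ge0,
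$$

which is (5). $\square$

PROOF OF THEOREM 4. (a) $\Rightarrow$ (b) Take the indices of Theorem 1 and fix $c$. Let $s$ be a Lebesgue point of $r\mapsto f(r,c,\cdot,\cdot)$ for the uniform norm on every compact subset of $I_s\times\mathbb R^n$. Almost every $s$ has this property. Fix $z\ne0$ and put

$$
A_z(y)=2\big(f(s,c,y,z)-g(s,c,y)\big)/|z|^2.
$$

Let $\chi$ solve $\chi''=A_z\chi'$ on $I_s$, with $\chi'>0$. We show that $\varphi_s$ is an affine function of $\chi$.

Fix $y\in I_s$ and a small $\varepsilon>0$. Let $\sigma$ be the first time after $s$ at which $|z\cdot(W_r-W_s)|=\varepsilon$. For small $h$ and $t=s+h$, solve forward

$$
Y_r=y-\int_s^rf(q,c,Y_q,z\mathbf 1_{q\le\sigma})\,dq+z\cdot(W_{r\wedge\sigma}-W_s).
$$

By (H2), $\mathcal E^c_{s,t}Y_t=y$. The variable $\zeta=\Phi_{s,t}(Y_t)$ is $\mathcal F_{s,t}$-measurable and lies within $2\varepsilon$ of $y$. By the choice of $s$,

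$$
\zeta=y+z\cdot(W_{t\wedge\sigma}-W_s)-\tfrac12hA_z(y)|z|^2+R,
$$

where $|R|\le Kh$ and $E|R|=o(h)$. For any $C^2$ function $\theta$, Taylor's formula gives

$$
E\theta(\zeta)=\theta(y)+\tfrac12h|z|^2(\theta''-A_z\theta')(y)+o(h).\tag{18}
$$

For $\tau>s$, put $\psi_\tau=\varphi_\tau\circ\Phi_{s,\tau}^{-1}=v_\tau\circ\Phi_{0,s}$. If $t\le\tau$, then $v_\tau$ is an increasing concave function of $v_t$. Hence (16) yields

$$
E\varphi_s(\zeta)\ge\varphi_s(y),\qquad E\psi_\tau(\zeta)\le\psi_\tau(y),\tag{19}
$$

the second whenever $[y-2\varepsilon,y+2\varepsilon]$ lies in the domain of $\psi_\tau$.

A continuous function that is not convex can be touched from above, locally at some interior point, by a strictly concave quadratic $Q$. If $\varphi_s\circ\chi^{-1}$ were not convex, take $\theta=Q\circ\chi$ and let $y$ correspond to the contact point. Since $\theta''-A_z\theta'=Q''(\chi')^2<0$, equations (18) and (19) would contradict each other. Thus $\varphi_s\circ\chi^{-1}$ is convex. Likewise, $\psi_\tau\circ\chi^{-1}$ is concave.

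On finitely supported laws, the certainty equivalent of $\chi$ therefore lies between those of $\psi_\tau$ and $\varphi_s$. These two agree in the limit $\tau\downarrow s$, by right-continuity of $m_s$. Hence $\varphi_s$ is affine in $\chi$.

It follows that $\varphi_s$ is $C^2$ and that $A_z=\varphi_s''/\varphi_s'$, which depends on neither $z$ nor $c$. Fixing one level $c_0$ and a unit vector $z_0$, we obtain (4) with

$$
A(t,y)=2\big(f(t,c_0,y,z_0)-g(t,c_0,y)\big).
$$

Theorem 1 and Lemma 3 give (5).

(b) $\Rightarrow$ (a) A plan uses finitely many consumption levels, so we may suppose that $C$ is finite. Take the indices of Lemma 3 and a common exceptional null set. At an exceptional date $t$, replace $\varphi_t$ by a locally uniform subsequential limit of the affinely normalized $\varphi_r$, as $r\downarrow t$ through nonexceptional dates. Such a limit exists and is locally bi-Lipschitz, because $A$ is locally bounded. Convexity passes to the limit, so all the $\Psi^c_{s,t}$ are now convex.

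Fix $c$, $s<t$ and a solution $(U,V)$ with $U_t\in L_t$. For $s\le r\le t$, put

$$
F(r,y)=\varphi_s(\Phi_{s,r}(y))=\Psi_{s,r}(\varphi_r(y)).
$$

This function is locally Lipschitz and constant along the deterministic flow, so $\partial_rF=g\,\partial_yF$ almost everywhere. Convexity of $\Psi_{s,r}$ gives $\partial_{yy}F\ge A\,\partial_yF$ in distributions, for almost every $r$.

Mollify $F$ in $y$ only, at scale $\varepsilon$. Since $g$ and $A$ are locally Lipschitz in $y$, on compact sets we have

$$
|\partial_rF^\varepsilon-g\,\partial_yF^\varepsilon|\le K\varepsilon,\qquad\partial_{yy}F^\varepsilon-A\,\partial_yF^\varepsilon\ge-K\varepsilon.
$$

By Itô's formula and (4), the drift of $F^\varepsilon(r,U_r)$ is at least $-K\varepsilon(1+|V_r|^2)$. Letting $\varepsilon\downarrow0$ shows that $F(r,U_r)$ is a submartingale. This is the upper bound in (9).

For the lower bound, use

$$
\tilde F(r,y)=\varphi_t(\Phi_{r,t}^{-1}(y))=\Psi_{r,t}^{-1}(\varphi_r(y)).
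$$

By (A2), $(r,U_r)$ stays in a compact subset of its domain. Since $\Psi_{r,t}^{-1}$ is concave, the same argument makes $\tilde F(r,U_r)$ a supermartingale. Thus statement (c) of Theorem 1 holds. $\square$

REMARK 2. For (8), the left side of (5) is $\beta(\gamma-\rho)c^{1-\rho}e^{(\rho-1)y}$, which recovers the familiar condition $\gamma\ge\rho$. The utility (7) prefers information if $k=0$, and is monotone in neither direction if $k>0$. For an aggregator that is globally Lipschitz in $z$, (4) forces $A=0$. In that class, Skiadas's sufficient condition is also necessary.

Lazrak (2004) works with zero terminal utility, predictable consumption and weakly Brownian filtrations. The same criterion holds there, on the set of attainable utilities.

COROLLARY 1. *Let $T<\infty$ and let $C$ be an interval. Let $f$ be continuous in $c$ and satisfy* (6) *uniformly for $c$ in compact sets. Consider* (3) *with $U_T=0$ and predictable consumption with values in a compact subset of $C$. Let $I_t$ be the interior of the set of values $U_t(c)$ of deterministic streams, and assume that $I_t\ne\varnothing$ for $t<T$.*

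*Then $U_0^{\mathcal G}(c)\ge U_0^{\mathcal F}(c)$ for all weakly Brownian $\mathcal F\subset\mathcal G$ and all such $\mathcal F$-predictable $c$ if and only if statement* (b) *of Theorem* 4 *holds on $D$.*

PROOF. Deterministic streams form a convex set, and utility is continuous along its segments. Thus each $I_t$ is an interval. Continuity of utility in time shows that $D$ is relatively open. The open map $\Phi^c_{s,t}$ preserves attainability, so it sends $I_t$ into $I_s$. Proposition 2 now gives (H2) on $D$.

Any finitely valued $\xi\in L_\tau$ is a continuation utility in both filtrations: on $\{\xi=y\}$, continue with a deterministic stream of utility $y$. By Lemma 1, monotonicity therefore implies statement (b) of Theorem 1. Theorems 1 and 4 give necessity.

Conversely, the Itô argument above proves (9) in any weakly Brownian filtration. Lemma 2 and the proof of (d) $\Rightarrow$ (a) give the required inequality for step plans. Approximate $c$ in $dt\otimes dP$ measure by step processes with values in the same compact set. End these plans at dates $\tau_j\uparrow T$, with constants $y_j\in I_{\tau_j}$ tending to zero. Such constants exist because the closure of $I_\tau$ contains the utility of a fixed constant stream. By Proposition 2, the initial utilities converge in both filtrations. $\square$

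5.5. *The BSDE case.* Finally, we allow a random driver, so that (A3) may fail. Let $T<\infty$ and let $\mathcal F$ be generated by $W$. Let $h(t,\omega,y,z)$ be $\mathcal F$-predictable and uniformly Lipschitz in $(y,z)$, with $E\int_0^Th(t,0,0)^2dt<\infty$. Write $Y^{\mathcal H}(\xi)$ for the solution in a weakly Brownian filtration $\mathcal H\supset\mathcal F$.

THEOREM 5. *The following statements are equivalent.*

(a) *$Y_0^{\mathcal G}(\xi)\ge Y_0^{\mathcal F}(\xi)$ for every weakly Brownian $\mathcal G\supset\mathcal F$ and every $\xi\in L^2(\mathcal F_T)$.*

(b) *For $dt\otimes dP$ almost every $(t,\omega)$, the driver is independent of $z$ and convex in $y$.*

PROOF. (b) $\Rightarrow$ (a) is the supermartingale argument in Theorem 3.

(a) $\Rightarrow$ (b) Take windows $[a,b]$ and $[a',b']$ in $(t,t+\delta)$, with $b\le a'$. Let $\pi$ be the piecewise linear time change that equals the identity outside $(t,t+\delta)$ and sends $a,b$ to $a',b'$. Then $\mathcal G_s=\mathcal F_{\pi(s)}$ contains $\mathcal F_s$ and is generated by the Brownian motion $W^{\mathcal G}_s=\int_0^s\pi'(r)^{-1/2}dW_{\pi(r)}$. Moreover,

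$$
N:=\frac{W_{b'}-W_{a'}}{\sqrt{b'-a'}}=\frac{W^{\mathcal G}_b-W^{\mathcal G}_a}{\sqrt{b-a}}.
$$

Let $\eta$ be a square integrable function of $N$. Solving $dY_s=-h(s,Y_s,0)\,ds$ forward from $Y_{t+\delta}=\eta$ gives a terminal value for which both solutions equal $\eta$ at $t+\delta$.

We have $Y_t^{\mathcal G}\ge Y_t^{\mathcal F}$ a.s. Otherwise, perform the time change only on the $\mathcal F_t$-event where this fails. Strict comparison [El Karoui, Peng and Quenez (1997)] then contradicts (a).

In either filtration, let $M$ be the martingale closed by $\eta$ and let $Z$ be its integrand. The standard a priori estimate, applied to $Y-M$ as in Briand, Coquet, Hu, Mémin and Peng (2000), gives

$$
Y_t=E\eta+E\Big[\int_t^{t+\delta}h(s,M_s,Z_s)\,ds\,\Big|\,\mathcal F_t\Big]+R,
$$

$$
\|R\|_2\le K\sqrt\delta\,\Big\|\int_t^{t+\delta}|h(s,M_s,Z_s)|\,ds\Big\|_2.
$$

Let $t$ be a Lebesgue point of $s\mapsto h(s,y,z)\in L^2(P)$ for every rational $(y,z)$. We use the long window $[t+\delta/2,t+3\delta/4]$, and short windows of length $\delta^3$ starting at $t+\theta\delta$, for $\theta\in\{\frac14,\frac34\}$. All expansions below hold in $L^2$.

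First take $\eta=y+\frac12\sqrt\delta\,z\cdot N$. Resolution in either short window gives $Y_t=y+\delta h(t,y,0)+o(\delta)$. Resolution in the long window, on which $Z=z$, gives

$$
Y_t=y+\delta h(t,y,0)+\tfrac\delta4\big(h(t,y,z)-h(t,y,0)\big)+o(\delta).
$$

The long window lies between the short ones, so $h(t,y,z)=h(t,y,0)$ a.s.

Next take $\eta=y+x\operatorname{sgn}(N_1)$, resolved in a short window. Then $\|\int|Z_s|\,ds\|_2\le|x|\delta^{3/2}$, and

$$
Y_t=y+\theta\delta\,h(t,y,0)+\tfrac12(1-\theta)\delta\big(h(t,y+x,0)+h(t,y-x,0)\big)+o(\delta).
$$

Comparing the two values of $\theta$ gives midpoint convexity. Continuity extends both conclusions from rational arguments to all arguments. $\square$

**6. Conclusion.** For the recursive utilities of Section 2, a consistent attitude toward information forces expected utility at each instant. What remains free is the deterministic flow and a family of risk indices, linked by a convexity condition. Under stationarity these data reduce to a Duffie–Epstein aggregator. Among GSDUs, the only admissible dependence on volatility is a quadratic term, which acts as a change in risk aversion.

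The results concern Lazrak's comparison, in which the evaluation rule is fixed and every refinement is allowed. A model of ambiguity can escape them by restricting the refinements, or by attaching its priors to events independently of the filtration. It would be useful to know which smaller classes of refinements leave room for such models.
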